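\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\CD}{{\cal C}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Uniqueness for the Calder\'on problem in the plane for general constant coefficient operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(D)$ be a constant coefficient differential operator in two variables, of any order and any type. We show that the Cauchy data of $P(D)+q$ on a bounded open set determine the potential $q$ if and only if $P$ is not a polynomial in a single linear form. The potentials are complex valued, square integrable and of any size. For one family of operators, that of the time dependent Schr\"odinger equation, we also need them to lie in $H^s$ for some $s>0$. Uniqueness follows from the completeness of products of solutions in the uniform norm, which we prove using only exponential solutions with linear phases.
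\end{abstract}

\section{Introduction}

\subsection{Goal}

Let $\Omega$ be a nonempty bounded open subset of $\R^2$, let $D=-i\nabla$, and let $P$ be a polynomial in two variables, of degree $m\geq1$, with complex coefficients. For a complex valued $q\in L^2(\Omega)$, which we always extend by zero to $\R^2$, consider the solutions $u\in L^2(\Omega)$ of
\begin{equation}\label{eq:pde}
(P(D)+q)u=0\qquad\text{in }\Omega.
\end{equation}
The Cauchy datum of such a solution is the distribution
\[
\beta_q(u):=(P(D)+q)(1_\Omega u)
\]
on $\R^2$, which is supported in $\pa\Omega$. If $\pa\Omega$ is smooth and $u\in H^m(\Omega)$, Green's formula expresses $\beta_q(u)$ through the boundary values of the derivatives of $u$ of order less than $m$, in a way that does not involve $q$. For the Laplacian it is made up of a single layer with density $\pa_\nu u$ and a double layer with density $u$. The Cauchy data set of $q$ is
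\[
\CD_q:=\{\beta_q(u)\,:\,u\in L^2(\Omega)\text{ solves (\ref{eq:pde})}\}.
\]

For which $P$ does $\CD_q$ determine $q$? When $P(D)=-\Delta$ this is Calder\'on's problem for a potential. In three or more variables there is a method, due to Isakov [Is91], which applies to large classes of $P$ and which exploits the fact that the problem is overdetermined. In two variables the problem is formally determined and that method is not available. As far as we know, uniqueness for general potentials has been obtained only for particular operators, each by an argument tied to its structure. Our goal is to answer the question for every $P$.

\subsection{The problem and the results}

We call $P$ {\em degenerate} if $P(\zeta)=p(a\cdot\zeta)$ for some $a\in\C^2$ and some polynomial $p$ in one variable, and {\em nondegenerate} otherwise. The dot product is bilinear throughout. We say that $P$ is of {\em Schr\"odinger type} if a real linear change of coordinates brings it to the form
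\[
c(\zeta_1^2+\zeta_2)+c_1\zeta_1+c_0,\qquad c,c_0,c_1\in\C,\quad c\neq0.
\]
If $P$ is not of Schr\"odinger type, every $q\in L^2(\Omega)$ is called {\em admissible} for $P$. If $P$ is of Schr\"odinger type, we require in addition that $q\in H^s(\R^2)$ for some $s>0$. This allows jumps across Lipschitz curves.

Let $S(P,q)$ be the set of functions which are continuous, and satisfy $(P(D)+q)u=0$, on some neighborhood of $\Ob$. Let $Z(P)\subset\C^2$ be the zero set of $P$. We write $\hat g(\eta)=\int e^{-ix\cdot\eta}g(x)\,dx$, and $A$ denotes the Wiener algebra of $\R^2$ with the norm
\[
\|g\|_A:=(2\pi)^{-2}\int_{\R^2}|\hat g(\eta)|\,d\eta.
\]
Its elements are continuous and $\|gh\|_A\leq\|g\|_A\|h\|_A$. We begin with the solutions that will be used.

\begin{theorem}[Exponential solutions]\label{thm:cgo}
Suppose $P$ is nondegenerate, $q$ is admissible for $P$, and $\epsilon>0$. There is an $R>0$ such that, for every $\zeta\in Z(P)$ with $|\im\zeta|\geq R$, the set $S(P,q)$ contains a function
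\[
e^{i\zeta\cdot x}(1+r(x)),\qquad \|r\|_A\leq\epsilon.
\]
\end{theorem}

Solutions of this form go back to [SU87] and, for general operators, to [Is91]. What matters here is that the remainder is small in $A$. The next theorem is the main one.

\begin{theorem}[Completeness and uniqueness]\label{thm:main}
\hfill
\begin{enumerate}
\item[(a)] Suppose $P_1,P_2$ are nondegenerate and $q_j$ is admissible for $P_j$, $j=1,2$. Then the products $uv$, with $u\in S(P_1,q_1)$ and $v\in S(P_2,q_2)$, span a dense subspace of $C(\Ob)$.
\item[(b)] Suppose $P$ is nondegenerate and $q_1,q_2$ are admissible for $P$. If $\CD_{q_1}=\CD_{q_2}$, then $q_1=q_2$. It is enough that $\beta_{q_1}(u)\in\CD_{q_2}$ for all $u\in S(P,q_1)$.
\end{enumerate}
\end{theorem}

No assumption is made on $\pa\Omega$, on the multiplicity of the characteristics, or on the existence of a well posed boundary value problem. We mention two classes of examples.

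Every elliptic operator with real constant coefficients is nondegenerate. This includes the anisotropic plate operator $\sum C_{ijkl}\pa_i\pa_j\pa_k\pa_l$, for which $-q$ is the mass density times the square of the frequency. For elliptic $P$ the members of $S(P,q)$ lie in $H^m(\Omega)$. So, if $\pa\Omega$ is smooth, the last sentence of (b) shows that the classical Cauchy data of $H^m$ solutions determine $q$.

Every operator $\pa_t^k+Q(\pa_x)$ with $k\geq1$ and $\deg Q\geq1$ is nondegenerate, unless $k=\deg Q=1$. Thus (b) recovers a time dependent potential $q(x,t)$ in
\[
\pa_t-\pa_x^2+q,\qquad i\pa_t+\pa_x^2+q,\qquad \pa_t+\pa_x^3+q,\qquad \pa_t^2+\pa_x^4+q .
\]
Here $\Omega$ is a space-time region and the data are taken on its whole boundary.

We explain the proof of (a). Let $F$ be the Fourier--Laplace transform of a measure which annihilates the products. Theorem \ref{thm:cgo} gives
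\begin{equation}\label{eq:idea}
|F(\xi)|\leq\frac12\,\sup_{\eta\in\R^2}|F(\xi+\eta)|
\end{equation}
whenever $\xi=\zeta+\zeta'$, where $\zeta\in Z(P_1)$ and $\zeta'\in Z(P_2)$ have large imaginary parts. For the Laplacian and real $\xi$ this misses a large disc of low frequencies, which is the usual obstacle in the plane. We let $\xi$ range over $\C^2$ instead, and show that (\ref{eq:idea}) holds somewhere in every ball of a certain fixed radius. On the other hand, if $F\neq0$, there are arbitrarily large balls on which (\ref{eq:idea}) fails everywhere. They are found by nearly maximizing $|F|$ against a wide Gaussian weight. Renormalizing at a near maximum is a familiar device in function theory, as in Zalcman's lemma [Za75].

Our last theorem shows that nondegeneracy is necessary in both parts of Theorem \ref{thm:main}. We write $\check P(\zeta)=P(-\zeta)$.

\begin{theorem}[Degenerate operators]\label{thm:degenerate}
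Suppose $P$ is degenerate.
\begin{enumerate}
\item[(a)] There is a nonzero $f\in C_c^\infty(\Omega)$ with $\int fuv\,dx=0$ for all $u\in S(P,0)$ and $v\in S(\check P,0)$.
\item[(b)] There are bounded, piecewise smooth potentials $q_1\neq q_2$, compactly supported in $\Omega$, with $\CD_{q_1}=\CD_{q_2}$.
\end{enumerate}
\end{theorem}

{\em Our method does not reach $s=0$ for operators of Schr\"odinger type.} The integral in Proposition \ref{prop:symbol} below, with $\rho=2$, diverges logarithmically for these operators.

\subsection{History}

Calder\'on [Ca80] used harmonic exponentials to show that products of harmonic functions are complete, and Ramm [Ra86] studied the same property for other constant coefficient operators without a potential. Sylvester and Uhlmann [SU87] proved uniqueness for $-\Delta+q$ in dimensions $n\geq3$. Isakov [Is91] extended their method to general operators $P_j(D)+q_j$ by using H\"ormander's regular fundamental solutions. His criterion asks that each $\xi$ in an open subset of $\R^n$ have an unbounded family of decompositions $\xi=\zeta+\zeta'$ with $P_1(\zeta)=P_2(\zeta')=0$. When $n=2$, a generic $\xi$ has only finitely many such decompositions.

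For the Laplacian in the plane, Nachman [Na96] proved uniqueness for potentials coming from conductivities. Bukhgeim [Bu08] removed this restriction by using solutions with quadratic holomorphic phases. C\^arstea and Wang [CW26] recently reached potentials in $L^p$ for all $p>1$. Feizmohammadi [Fe26] has treated $L^p$ potentials with linear phases, using Nachman's $\bar\pa$ equation at large frequencies. For the Laplacian, therefore, Theorem \ref{thm:main}(b) is only another proof of a known result. Linear phases are combined with a Phragm\'en--Lindel\"of principle in the complex frequency in [CGO26], which concerns the local Calder\'on problem for $n\geq3$. Our argument is closest in spirit to these last two articles. However, it needs no $\bar\pa$ equation, and no regularity at all of the solutions as functions of $\zeta$.

Less is known for other operators in two variables. Ikehata [Ik91] treated $\Delta^2+q$ for small $q$. Bansal, Krishnan and Pattar [BKP23] adapted Bukhgeim's method to powers of the Laplacian. They recover a potential in $W^{1,p}$, $p>2$, which is known on the boundary, together with certain other lower order terms. Inverse scattering for hyperbolic equations in one space dimension, with time dependent potentials, was developed by Nizhnik [Ni73]. For the heat and Schr\"odinger operators on the whole plane there are the scattering transforms of the Kadomtsev--Petviashvili equations; see [AC91].

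Oksanen, Salo, Stefanov and Uhlmann [OSSU20] proposed studying inverse boundary problems for general classes of operators. For operators of real principal type they recover the integrals of a potential over null bicharacteristics. Under a condition on the characteristic roots they also recover its Taylor series at the boundary, and hence real analytic potentials. For a constant coefficient operator in the plane the null bicharacteristics have only finitely many directions, so these integrals do not determine a general potential.

In what follows, $\lesssim$ means an inequality up to a constant factor which does not depend on the frequency variables or on the parameter $T$.

\section{Proof of Theorem \ref{thm:cgo}}

For a polynomial $p$ put $\widetilde p(\zeta):=\sum_{\alpha}|\pa^\alpha p(\zeta)|$, where the sum includes $\alpha=0$. Nondegeneracy enters through the following estimate, which is proved in the Appendix.

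\begin{proposition}\label{prop:symbol}
Suppose $P$ is nondegenerate. Then
\[
\int_{\R^2}\Pt(\eta+iy)^{-\rho}\,d\eta\to0\qquad\text{as }|y|\to\infty,\quad y\in\R^2,
\]
for every $\rho>2$. The same is true for $\rho=2$ if $P$ is not of Schr\"odinger type.
\end{proposition}

If $q\in H^s(\R^2)$ with $s>0$, then H\"older's inequality gives $\hat q\in L^{\rho'}$ for all $\rho'<2$ close to $2$. So, for every admissible $q$, we may fix conjugate exponents $\rho,\rho'$ such that $\hat q\in L^{\rho'}$ and Proposition \ref{prop:symbol} applies to $\rho$.

We use H\"ormander's construction of a fundamental solution [H\"o63, Chapter III]. There are a finite set $\Theta\subset\R^2$ and a $c>0$ such that every polynomial $p$ of degree at most $m$ satisfies
\begin{equation}\label{eq:theta}
\min_{|z|=1}|p(z\theta)|\geq c\,\widetilde p(0)\qquad\text{for some }\theta\in\Theta.
\end{equation}
Indeed, given $p$ with $\widetilde p(0)=1$, choose $\theta$ with $p(\theta)\neq0$ and rescale it so that $z\mapsto p(z\theta)$ has no zero on $|z|=1$. The same $\theta$ works for nearby polynomials, and the set $\{\widetilde p(0)=1\}$ is compact.

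Fix $\zeta\in Z(P)$. Applying (\ref{eq:theta}) to $p=P(\zeta+\eta+\cdot)$, we obtain a partition of $\R^2$ into measurable sets $U_\theta$, $\theta\in\Theta$, with
\begin{equation}\label{eq:lower}
|P(\zeta+\eta+z\theta)|\geq c\,\Pt(\zeta+\eta),\qquad\eta\in U_\theta,\quad|z|=1.
\end{equation}
Fix $\chi\in C_c^\infty(\R^2)$, independent of $\zeta$, equal to $1$ on an open disc $B\supset\Ob$. For $g\in A$ define, with $z=e^{i\phi}$,
\[
(Kg)(x):=\frac{\chi(x)}{(2\pi)^3}\sum_{\theta\in\Theta}\int_0^{2\pi}\!\!\int_{U_\theta}
e^{ix\cdot(\eta+z\theta)}\,\frac{\widehat{qg}(\eta+z\theta)}{P(\zeta+\eta+z\theta)}\,d\eta\,d\phi .
\]
Here $\widehat{qg}$ is entire, because $q$ has compact support.

The functions $\chi e^{\pm iz\theta\cdot x}$ are bounded in $A$, uniformly in $z$ and $\theta$. Also $\eta\mapsto\widehat{qg}(\eta+z\theta)$ is the Fourier transform of $q\cdot(\chi e^{-iz\theta\cdot x}g)$. By Young's inequality its $L^{\rho'}$ norm is $\lesssim\|\hat q\|_{L^{\rho'}}\|g\|_A$. Hence (\ref{eq:lower}) and H\"older's inequality show that the integrals converge absolutely and that
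\begin{equation}\label{eq:K}
\|Kg\|_A\lesssim\|\hat q\|_{L^{\rho'}}\left(\int_{\R^2}\Pt(\eta+i\im\zeta)^{-\rho}\,d\eta\right)^{1/\rho}\|g\|_A .
\end{equation}
By Proposition \ref{prop:symbol}, the norm of $K$ on $A$ tends to zero as $|\im\zeta|\to\infty$.

For $\psi\in C_c^\infty(B)$, Fubini's theorem and the mean value property in $z$ give
\begin{align*}
\int (Kg)\,P(\zeta-D)\psi\,dx
&=\frac1{(2\pi)^3}\sum_{\theta}\int_{U_\theta}\int_0^{2\pi}\widehat{qg}(\eta+z\theta)\,\hat\psi(-\eta-z\theta)\,d\phi\,d\eta\\
&=\frac1{(2\pi)^2}\int_{\R^2}\widehat{qg}(\eta)\,\hat\psi(-\eta)\,d\eta=\int qg\psi\,dx .
\end{align*}
Thus $P(D+\zeta)Kg=qg$ in $B$.

When $\|K\|\leq1/2$, the equation $g+Kg=\chi$ has a solution $g\in A$, and $r:=g-\chi$ satisfies $\|r\|_A\leq2\|K\|\,\|\chi\|_A$. This is at most $\epsilon$ if $|\im\zeta|$ is large. In $B$ we have $g=1+r$ and
\[
P(D+\zeta)g=P(\zeta)-qg=-qg .
\]
So $e^{i\zeta\cdot x}(1+r)$ belongs to $S(P,q)$. \qed

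\section{An integral identity}

The following is the standard consequence of Green's formula, in the form needed for our solutions.

\begin{proposition}\label{prop:identity}
Suppose $q_j,u_j\in L^2(\Omega)$ and $(P(D)+q_j)u_j=0$ in $\Omega$, $j=1,2$. If $\beta_{q_1}(u_1)=\beta_{q_2}(u_2)$, then
\[
\int_\Omega(q_1-q_2)\,u_1v\,dx=0\qquad\text{for all }v\in S(\check P,q_2).
\]
\end{proposition}

\begin{proof}
Put $w=1_\Omega(u_1-u_2)$. The hypothesis says that $P(D)w=q_2u_2-q_1u_1$ in $\R^2$, and the right side is integrable. Let a subscript $h$ denote mollification at scale $h$. For small $h$ we have $P(-D)v_h=-(q_2v)_h$ near $\Ob$, so
\[
\int_\Omega(q_2u_2-q_1u_1)\,v_h\,dx=\int w\,P(-D)v_h\,dx=-\int_\Omega(u_1-u_2)\,(q_2v)_h\,dx .
\]
As $h\to0$, $v_h\to v$ uniformly on $\Ob$ and $(q_2v)_h\to q_2v$ in $L^2(\Omega)$. In the limit the terms containing $u_2$ cancel, and the identity follows.
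\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{A uniqueness property of the Fourier--Laplace transform}

For a compactly supported complex measure $\mu$ on $\R^2$, define
\begin{equation}\label{eq:FN}
F(\xi):=\int e^{i\xi\cdot x}\,d\mu(x),\quad\xi\in\C^2,\qquad
N(y):=\sup_{\eta\in\R^2}|F(\eta+iy)|,\quad y\in\R^2.
\end{equation}

\begin{proposition}\label{prop:key}
Suppose there is an $L>0$ such that every closed ball of radius $L$ in $\C^2$ contains a point $\xi$ with
\begin{equation}\label{eq:half}
|F(\xi)|\leq\tfrac12N(\im\xi).
\end{equation}
Then $\mu=0$.
\end{proposition}

\begin{proof}
Suppose $\mu\neq0$ and let $0<\delta<L^{-2}$. The function $F$ is entire, is not identically zero, and satisfies $|F(\xi)|\leq Ce^{C|\im\xi|}$. Hence
\[
M:=\sup_{\xi\in\C^2}|F(\xi)|\,e^{-\delta|\im\xi|^2}
\]
is finite and positive, and $N(y)\leq Me^{\delta|y|^2}$ for all $y$. Choose $\xi_0$, with imaginary part $y_0$, so that $|F(\xi_0)|e^{-\delta|y_0|^2}\geq3M/4$. Define the entire function
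\[
G(w):=M^{-1}e^{-\delta|y_0|^2+2i\delta\,y_0\cdot w}\,F(\xi_0+w),\qquad w\in\C^2.
\]
Then $|G(0)|\geq3/4$ and
\begin{equation}\label{eq:G}
|G(w)|\leq M^{-1}e^{-\delta|y_0|^2-2\delta\,y_0\cdot\im w}\,N(y_0+\im w)\leq e^{\delta|\im w|^2}.
\end{equation}

By hypothesis there is a $w_*$ with $|w_*|\leq L$ such that (\ref{eq:half}) holds at $\xi_0+w_*$. At this point the first inequality in (\ref{eq:G}) gains a factor $1/2$, so
\[
|G(w_*)|\leq\tfrac12e^{\delta L^2}.
\]
On the other hand, (\ref{eq:G}) gives $|G|\leq e$ on the ball $|w|<\delta^{-1/2}$. The Schwarz lemma, on the complex line through $0$ and $w_*$, yields $|G(w_*)-G(0)|\leq2eL\sqrt\delta$. Therefore
\[
\tfrac34\leq\tfrac12e^{\delta L^2}+2eL\sqrt\delta .
\]
Since $L$ does not depend on $\delta$, this is false for small $\delta$.
\end{proof}

\subsection{Sums of characteristic frequencies}

\begin{proposition}\label{prop:sums}
Suppose $P_1,P_2$ are nondegenerate and $R>0$. Every closed ball of radius $6R+1$ in $\C^2$ contains a point $\zeta+\zeta'$ with
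\[
\zeta\in Z(P_1),\qquad\zeta'\in Z(P_2),\qquad|\im\zeta|\geq R,\qquad|\im\zeta'|\geq R .
\]
\end{proposition}

\begin{proof}
We first show that $Z(P_1)+Z(P_2)$ is dense in $\C^2$. Fix a smooth point $b$ of the curve $Z(P_2)$, and a nonzero linear form $\ell$ which vanishes on its tangent direction at $b$. If $\ell$ vanished on the tangent directions at all smooth points of $Z(P_1)$, it would be constant on each irreducible component of $Z(P_1)$. Then $P_1$ would be a constant times a product of factors $\ell-c$, and so degenerate. Hence $Z(P_1)$ has a smooth point $a$ with a different tangent direction.

By the inverse function theorem at $(a,b)$, the image of the addition map $Z(P_1)\times Z(P_2)\to\C^2$ has an interior point. By Chevalley's theorem, the image of an algebraic set under a polynomial map is a finite union of differences of algebraic sets. So this image contains the complement of a proper algebraic subset of $\C^2$, and is dense.

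Next let $Z$ be either curve. We claim that within distance $3R$ of any $\zeta_0\in Z$ there is a $\zeta\in Z$ with $|\im\zeta|\geq R$. We may assume $|\im\zeta_0|<R$. The holomorphic function $h(\zeta)=\exp(-(\zeta-\zeta_0)\cdot(\zeta-\zeta_0))$ satisfies $h(\zeta_0)=1$ and
\[
\log|h(\zeta)|=|\im(\zeta-\zeta_0)|^2-|\re(\zeta-\zeta_0)|^2 .
\]
By the maximum principle on the curve $Z$, there is a $\zeta\in Z$ with $|\zeta-\zeta_0|=3R$ and $|h(\zeta)|\geq1$. At this point $|\im(\zeta-\zeta_0)|\geq3R/\sqrt2>2R$, so $|\im\zeta|>R$. This proves the claim.

Given a ball, choose a point of $Z(P_1)+Z(P_2)$ within distance $1$ of its center, and apply the claim to each summand.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{enumerate}
\item[(a)] By the Hahn--Banach theorem, it suffices to show that a complex measure $\mu$ on $\Ob$ which annihilates all the products is zero. Define $F$ and $N$ by (\ref{eq:FN}). Choose $R$ so that Theorem \ref{thm:cgo} holds, with $\epsilon=1/5$, for both $(P_1,q_1)$ and $(P_2,q_2)$.

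Let $\xi=\zeta+\zeta'$ be as in Proposition \ref{prop:sums}. The product of the two solutions from Theorem \ref{thm:cgo} is $e^{i\xi\cdot x}(1+g)$, where
\[
g=r+r'+rr',\qquad\|g\|_A\leq\tfrac25+\tfrac1{25}<\tfrac12 .
\]
Since $\mu$ annihilates this product, Fourier inversion gives
\[
F(\xi)=-\int e^{i\xi\cdot x}g(x)\,d\mu(x)=-\frac1{(2\pi)^2}\int_{\R^2}\hat g(\eta)\,F(\xi+\eta)\,d\eta .
\]
Hence $|F(\xi)|\leq\frac12N(\im\xi)$. By Proposition \ref{prop:sums}, every closed ball of radius $6R+1$ contains such a $\xi$. So $\mu=0$ by Proposition \ref{prop:key}.

\item[(b)] The polynomial $\check P$ is nondegenerate, and it is of Schr\"odinger type exactly when $P$ is. By Proposition \ref{prop:identity}, the measure $(q_1-q_2)\,dx$ annihilates $uv$ for all $u\in S(P,q_1)$ and $v\in S(\check P,q_2)$. Part (a) gives $q_1=q_2$. \qed
\end{enumerate}

\section{Proof of Theorem \ref{thm:degenerate}}

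We may divide the equation by a constant and make a real affine change of coordinates. So we assume that $0\in\Omega$ and
\[
P(D)=p(X)=X^m+\sum_{k<m}c_kX^k,
\]
where either $X=\pa_{x_1}$, or $X=\pa_{\bar z}$ with $z=x_1+ix_2$. The first case occurs when the vector $a$ in the definition of degeneracy is a multiple of a real vector.

\begin{enumerate}
\item[(a)] Let $u,v$ be smooth with $p(X)u=0$ and $p(-X)v=0$. By the Leibniz rule, the vector $V$ with entries $X^iu\,X^jv$, $0\leq i,j<m$, satisfies $XV=MV$, where $M$ is a constant matrix depending only on $p$. If $\pi_M$ is its characteristic polynomial, then $\pi_M(X)(uv)=0$. Take $f=\pi_M(-X)\psi$ with $0\neq\psi\in C_c^\infty(\Omega)$. Then $\int fuv\,dx=0$, and $f\neq0$ because its Fourier transform is not zero. Continuous solutions are handled by mollification.

\item[(b)] We first find two ordinary differential equations with the same transfer matrix. For $\lambda\in\C$ and a polynomial $b(t)$ of degree at most $m^2$, consider
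\[
y^{(m)}+\sum_{k<m}c_k\lambda^{m-k}y^{(k)}+b(t)y=0 .
\]
Write this as a system for $(y,\dots,y^{(m-1)})$, and let $\Phi(t,\lambda,b)$ be its fundamental matrix, equal to $I$ at $t=0$. It is holomorphic in all its arguments.

Let $\kappa\leq m^2$ be the largest rank, over all $(\lambda,b)$, of the Jacobian of $\Phi(1,\lambda,b)$ with respect to the $m^2+1$ coefficients of $b$. Choose a $\kappa\times\kappa$ minor $J$ and a polynomial $b_1$ such that $J(\cdot,b_1)$ is not identically zero. For every small $\sigma>0$ we then have $J(\lambda,b_1)\neq0$ on the annulus $\sigma\leq|\lambda|\leq2\sigma$.

The minor involves $\kappa$ entries of $\Phi$ and $\kappa$ coefficients of $b$, so some coefficient is not involved. Starting from $b_1$, add $\tau$ to that coefficient, and adjust the $\kappa$ coefficients so that the $\kappa$ entries stay fixed. By the implicit function theorem and compactness, this can be done for small $\tau$, holomorphically for $\lambda$ near the annulus. Where $J\neq0$, the other rows of the Jacobian are combinations of the chosen rows, so the other entries of $\Phi(1,\lambda,b)$ stay fixed too. Fixing a small $\tau\neq0$, we obtain a holomorphic family $b_2=b_2(\lambda)$ with
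\begin{equation}\label{eq:transfer}
b_2(\lambda)\neq b_1,\qquad\Phi(1,\lambda,b_2(\lambda))=\Phi(1,\lambda,b_1),\qquad\sigma\leq|\lambda|\leq2\sigma .
\end{equation}

Next we choose a compact set $E\subset\Omega$ and functions $t,\lambda$ on $E$. If $X=\pa_{x_1}$, take
\[
E=[0,\sigma]^2,\qquad t=x_1/\sigma,\qquad\lambda=\sigma .
\]
If $X=\pa_{\bar z}$, fix $d>0$ with $\{|z|\leq d\}\subset\Omega$ and take
\[
E=\{d^2-\sigma d\leq|z|^2\leq d^2\},\qquad t=1+\frac{|z|^2-d^2}{\sigma d},\qquad\lambda=\frac{\sigma d}z .
\]
In both cases, for small $\sigma$,
\[
0\leq t\leq1,\qquad\sigma\leq|\lambda|\leq2\sigma,\qquad Xt=1/\lambda,\qquad X\lambda=0 .
\]
Define $q_j=\lambda^{-m}b_j(t)$ on $E$ and $q_j=0$ elsewhere. If $q_1=q_2$, then applying powers of $\lambda X$ would give $b_2(\lambda)=b_1$. So $q_1\neq q_2$.

Write $(p(X)+q_j)u=0$ as the system $XU=M_jU$ for $U=(u,Xu,\dots,X^{m-1}u)$. On $E$, the invertible matrix
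\[
\Psi_j:=\operatorname{diag}(1,\lambda^{-1},\dots,\lambda^{1-m})\,\Phi(t,\lambda,b_j)
\]
satisfies $X\Psi_j=M_j\Psi_j$. Put $\Gamma=\Psi_2\Psi_1^{-1}$ on $E$ and $\Gamma=I$ elsewhere. By (\ref{eq:transfer}), $\Gamma$ is continuous across the parts $t=0$ and $t=1$ of $\pa E$. When $E$ is a square, $X$ is tangent to its other two sides. Since $M_1=M_2$ outside $E$, it follows that
\[
X\Gamma=M_2\Gamma-\Gamma M_1
\]
in the sense of distributions on $\Omega$.

Let $u_1\in L^2(\Omega)$ solve the equation with potential $q_1$. Then $p(X)u_1\in L^2(\Omega)$, so the associated vector $U_1$ is locally square integrable. This follows from elliptic regularity if $X=\pa_{\bar z}$, and from regularity for ordinary differential equations if $X=\pa_{x_1}$. The product rule gives $X(\Gamma U_1)=M_2\Gamma U_1$. Hence the first entry $u_2$ of $\Gamma U_1$ is an $L^2(\Omega)$ solution with potential $q_2$, and $u_2=u_1$ outside $E$. Therefore $\beta_{q_1}(u_1)=\beta_{q_2}(u_2)$. This proves $\CD_{q_1}\subset\CD_{q_2}$, and the reverse inclusion follows by symmetry. \qed
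\end{enumerate}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:symbol}}

For $y\in\R^2$ and $T\geq1$, let $E_T=\{\eta\in\R^2:\Pt(\eta+iy)\leq T\}$. We show that
\begin{equation}\label{eq:sub}
\Pt(\zeta)\to\infty\ \text{ as }|\zeta|\to\infty\text{ in }\C^2,\qquad|E_T|\lesssim T^\gamma\ \text{ uniformly in }y,
\end{equation}
where $\gamma=2$ if $P$ is of Schr\"odinger type and $\gamma=3/2$ otherwise. This suffices. Indeed $T_0(y):=\inf_\eta\Pt(\eta+iy)$ then tends to infinity with $|y|$, and for $\rho>\gamma$ and large $|y|$,
\[
\int_{\R^2}\Pt(\eta+iy)^{-\rho}\,d\eta\lesssim\sum_{k\geq0}(2^kT_0)^{\gamma-\rho}\lesssim T_0^{\gamma-\rho}.
\]

Let $W$ be the linear span of $P$ and all its derivatives. It is closed under differentiation in any complex direction, and $|Q|\lesssim\Pt$ on $\C^2$ for each $Q\in W$. It contains polynomials of every degree from $0$ to $m$, and $m\geq2$ because $P$ is nondegenerate. The quadratic part of an element of degree $2$ is a product of two linear forms, so there are two cases.

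\medskip
\noindent{\bf Case 1.} {\em Some element of degree $2$ has quadratic part $w_1w_2$, where $w_1,w_2$ are independent linear forms.}

Differentiating, we see that $W$ contains $1,w_1,w_2$, and hence $w_1w_2$. So
\[
(1+|w_1|)(1+|w_2|)\lesssim\Pt,
\]
which gives the first part of (\ref{eq:sub}). Since the determinant is bilinear, we may choose $s_j$ to be either the real or the imaginary part of $w_j|_{\R^2}$ in such a way that $s_1,s_2$ are independent. Then $E_T$ lies in a translate of a set $\{(1+|s_1|)(1+|s_2|)\lesssim T\}$. Hence $|E_T|\lesssim T\log(2T)\lesssim T^{3/2}$.

\medskip
\noindent{\bf Case 2.} {\em The quadratic part of every element of degree $2$ is a square.}

A sum of the squares of two independent forms is not a square. So all these quadratic parts are multiples of a single $w_1^2$, and $w_1\in W$. If $w_1$ is a multiple of a real form we take it to be real; otherwise we call it nonreal. Choose a real form $w_2$ independent of $w_1$. We use $w_1,w_2$ as coordinates on $\C^2$, with partial derivatives $\pa_1,\pa_2$. Then $W$ contains
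\[
Q=w_1^2+\alpha w_2\qquad\text{for some }\alpha\in\C .
\]

Since $P$ is nondegenerate, it depends on $w_2$. Differentiating in $w_2$ gives an element $a(w_1)w_2+a_0(w_1)$ of $W$ with $a\neq0$. Differentiating this $\deg a$ times in $w_1$ shows that $W$ contains $w_2+b(w_1)$ for some polynomial $b$. Thus
\begin{equation}\label{eq:triangular}
1+|w_1|+|w_2+b(w_1)|\lesssim\Pt,
\end{equation}
which gives the first part of (\ref{eq:sub}).

To prove $|E_T|\lesssim T^{3/2}$, it is enough to show that
\begin{equation}\label{eq:discs}
\{w_1(\eta+iy):\eta\in E_T\}\ \text{ is covered by two discs of radius }\lesssim\sqrt T .
\end{equation}
Indeed, if $w_1$ is nonreal, then $\eta\mapsto w_1(\eta+iy)$ is an affine bijection of $\R^2$ onto $\C$ whose linear part does not depend on $y$. So (\ref{eq:discs}) gives $|E_T|\lesssim T$. If $w_1$ is real, (\ref{eq:discs}) confines $w_1(\eta)$ to a set of length $\lesssim\sqrt T$. For each of its values, (\ref{eq:triangular}) confines $w_2(\eta)$ to an interval of length $\lesssim T$.

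\smallskip
{\em Suppose $m\geq3$.} We show that $|w_1|^2\lesssim\Pt$, which implies (\ref{eq:discs}). This is clear if $w_1^2\in W$. Otherwise $\alpha\neq0$ and $w_2\notin W$, so the elements of $W$ of degree at most $2$ are spanned by $1,w_1,Q$. Take $H\in W$ of degree $3$ and write
\[
\pa_1H=cQ+c_1w_1+c_0,\qquad\pa_2H=c'Q+c_1'w_1+c_0' .
\]
Equality of the mixed derivatives gives $c\alpha=2c'w_1+c_1'$, so $c'=0$ and $c_1'=c\alpha$. Since $H$ has degree $3$ we have $c\neq0$, and we normalize $c=1$. Modulo the span of $1,w_1,w_1^2,Q$, which contains $w_2$,
\[
H\equiv\tfrac13w_1^3+\alpha w_1w_2=w_1Q-\tfrac23w_1^3 .
\]
As $1,w_1,Q,H$ belong to $W$, this gives $|w_1|^3\lesssim(1+|w_1|)\Pt$, and hence $|w_1|^2\lesssim\Pt$.

\smallskip
{\em Suppose $m=2$.} We may take $Q$ so that $P=cQ+c_1w_1+c_0$ with $c\neq0$. Then $\alpha\neq0$, because $P$ is nondegenerate. There are three possibilities.

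If $w_1$ is nonreal, then $E_T$ has diameter $\lesssim T$, because $|w_1|\lesssim T$ there. So $w_2$ differs from a constant by $O(T)$ on $E_T$. Since $|Q|\lesssim T$, we get $|w_1^2-z_0|\lesssim T$ for some $z_0\in\C$. Then $w_1$ is within $O(\sqrt T)$ of one of $\pm\sqrt{z_0}$, which is (\ref{eq:discs}).

If $w_1$ is real and $\alpha$ is not, then
\[
\im\big(\alpha^{-1}Q(\eta+iy)\big)=\im\big(\alpha^{-1}(w_1(\eta)+iw_1(y))^2\big)+w_2(y)
\]
is a quadratic polynomial in $w_1(\eta)$ with leading coefficient $\im(1/\alpha)\neq0$. It is $O(T)$ on $E_T$, so $w_1(\eta)$ is within $O(\sqrt T)$ of one of its two roots. Again (\ref{eq:discs}) holds.

If $w_1$ and $\alpha$ are both real, then $P$ is of Schr\"odinger type, and (\ref{eq:triangular}) gives $|E_T|\lesssim T^2$. This completes the proof of (\ref{eq:sub}). \qed

\end{document}
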